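\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linearly Recurrent Subshifts: Orbit Equivalence,\\ Eigenvalues and the Brjuno Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a minimal Cantor system is strongly orbit equivalent to a linearly recurrent subshift if and only if it is uniquely ergodic and its dimension group has finite rank. In each such class we find all groups of continuous eigenvalues, and all groups of measurable eigenvalues, of linearly recurrent subshifts. The only analytic restriction is of Brjuno type. In particular, a minimal translation of a torus is a topological factor of a linearly recurrent subshift if and only if it satisfies the Brjuno condition. We also show that almost every translation of a torus of any dimension is measurably isomorphic to a linearly recurrent subshift.
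\end{abstract}

\section{Introduction}

Giordano, Putnam and Skau \cite{GPS} classified minimal homeomorphisms of the Cantor set up to strong orbit equivalence by their dimension groups. Each such homeomorphism is the Vershik map of an ordered Bratteli diagram \cite{HPS}, and the stationary diagrams give the substitution subshifts and the stationary odometers \cite{DHS}. Bezuglyi and Karpel \cite{BK} found infinitely many non-conjugate substitution systems in the strong orbit equivalence class of a primitive proper substitution, by making the slope of the complexity function larger and larger. They also found the least number of vertices of a stationary diagram in its orbit equivalence class. The invariants of a substitution are algebraic: the measures of clopen sets and the additive eigenvalues lie in the field $\Q(\lambda)$ of the Perron--Frobenius eigenvalue.

If stationarity is weakened to the requirement that only finitely many positive incidence matrices occur, one obtains the \emph{linearly recurrent} subshifts \cite{DHS,Du}. Like substitution systems, they are uniquely ergodic and have linear complexity. We ask what remains of the arithmetic restrictions. Which orbit equivalence classes contain a linearly recurrent subshift, and which eigenvalues can it have? A Sturmian subshift is linearly recurrent only when its slope has bounded partial quotients \cite{Du}, so one might expect very few possibilities.

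Earlier work treats these questions in one of two ways. The papers \cite{CDHM,BDM} start from a given linearly recurrent system, and \cite{BDM} gives a criterion for a number to be one of its eigenvalues. Other papers start from a given class and do not require linear recurrence. Eigenvalues within a strong orbit equivalence class are studied in \cite{Or,CDP,GHH,DFM}, and the obstruction that the dimension group modulo the eigenvalues is torsion-free comes from \cite{CDP,GHH}. Subshifts of low complexity in a given class are constructed in \cite{DDMP,CD}.

We answer both questions completely in Theorem~\ref{main}. A strong orbit equivalence class contains a linearly recurrent subshift exactly when it is uniquely ergodic and its dimension group has finite rank. There is no Diophantine condition here, and the recurrence constant can be bounded in terms of the rank alone. A group $E$ is the group of continuous eigenvalues of such a subshift exactly when it lifts to the dimension group with torsion-free quotient and satisfies the \emph{Brjuno condition} of small divisor theory \cite{Br}. For measurable eigenvalues one exponent in this condition changes. For example, let $\alpha$ be irrational, with continued fraction denominators $q_n$. Then $e^{2\pi i\alpha}$ is a continuous, respectively measurable, eigenvalue of some linearly recurrent subshift if and only if
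$$
\sum_n\frac{\log q_{n+1}}{q_n}<\infty,\qquad\text{respectively}\qquad \sum_n\frac{\log q_{n+1}}{q_n^2}<\infty .
$$

A second construction concerns the problem, going back to Rauzy \cite{Ra}, of coding toral translations by subshifts of linear complexity. Such codings were obtained from continued fraction algorithms for almost all translations of $\T^2$ \cite{PF,BST} and of $\T^3$ \cite{BST}. We prove that, in every dimension, almost every translation is an almost everywhere one-to-one factor of a linearly recurrent subshift (Theorem~\ref{coding}). Our alphabets are larger than those of \cite{PF,BST}, and for this result we give only a sufficient condition on the translation.

Both constructions rest on one device. A large integer matrix with a dominant first entry is computed digit by digit, using a bounded number of extra coordinates. Each step is then replaced by a positive matrix, in the spirit of Handelman \cite{Ha} and Lind \cite{Lind}. A matrix with entries of size $H$ takes about $\log H$ levels, and this is the logarithm in the Brjuno condition.

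\section{Preliminaries}

We write $|x|$ for the maximum norm of a vector and $\langle x\rangle$ for its distance to the nearest integer vector. Integer parts of vectors and matrices are taken entrywise. The letter $C$ denotes constants that may change from line to line.

\subsection{Minimal Cantor systems}

Two minimal Cantor systems are \emph{orbit equivalent} if some homeomorphism maps the orbits of one onto the orbits of the other. They are \emph{strongly orbit equivalent} if it can be chosen so that each of the two orbit cocycles has at most one discontinuity. The \emph{dimension group} of $(X,T)$ is $G=C(X,\Z)/\{f-f\circ T\}$. It is ordered by the classes of non-negative functions, and its unit $u$ is the class of $1$. It is torsion-free, and its \emph{rank} is $\dim G\otimes\Q$.

Suppose that $(X,T)$ is uniquely ergodic with measure $\mu$, and put $\tau(g)=\int g\,d\mu$. Then $\tau(G)$ is the dense subgroup of $\R$ generated by the measures of clopen sets, and $g\ne0$ is positive if and only if $\tau(g)>0$. Every countable dense subgroup of $\R$ containing $1$, with the usual order, is the dimension group of a uniquely ergodic minimal Cantor system \cite{HPS}. We denote by $E_1(X)$ the group of those $\alpha\in\R$ for which $e^{2\pi i\alpha}$ has a continuous eigenfunction. The group $E_2(X)\supset E_1(X)$ is defined in the same way with eigenfunctions in $L^2(\mu)$.

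\begin{theorem}[\cite{GPS}]\label{gps}
Two minimal Cantor systems are strongly orbit equivalent if and only if their dimension groups are isomorphic as ordered groups with unit. Orbit equivalence preserves unique ergodicity, and two uniquely ergodic systems are orbit equivalent if and only if they have the same group $\tau(G)$.
\end{theorem}

\subsection{Bratteli diagrams}

We describe an ordered Bratteli diagram by its levels $V_0,V_1,\dots$ below the top vertex, a vector $h_0$ of positive integers indexed by $V_0$, and morphisms $\zeta_j\colon V_{j+1}\to V_j^*$. The entry $M_j(a,b)$ of the incidence matrix is the number of occurrences of $b$ in $\zeta_j(a)$. Put $h_{j+1}=M_jh_j$. At level $j$ the path space is partitioned into towers of heights $h_j(a)$, $a\in V_j$, whose floors we number from $0$. The word $\zeta_j(a)$ lists the towers of level $j$ that are traversed by the tower $a$ of level $j+1$.

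\begin{definition}
The diagram is \emph{bounded} if $|V_j|\ge2$, the matrices $M_j$ are strictly positive and belong to a finite set, and for each $j$ the words $\zeta_j(a)$ have a common first letter and a common last letter.
\end{definition}

A bounded diagram is properly ordered, so it defines a minimal Vershik system. Its dimension group is $\varinjlim(\Z^{V_j},M_j)$ \cite{HPS}. Thus an element $g$ is represented by integer vectors $g_j$, defined for large $j$, with $g_{j+1}=M_jg_j$. The unit is represented by $(h_j)$.

\subsection{Linearly recurrent subshifts}

An infinite minimal subshift is \emph{linearly recurrent} with constant $C$ if, in its language, every word of length $n$ occurs in every word of length $Cn$. It then has at most $Cn$ words of length $n$.

\begin{theorem}\label{known}
(1) Every linearly recurrent subshift is conjugate to the Vershik system of a bounded diagram \cite{Du,CDHM}.

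(2) The Vershik system $X$ of a bounded diagram is uniquely ergodic. It is conjugate to an odometer or to a linearly recurrent subshift \cite{CDHM,DM,Du}.

(3) For such $X$ and $s\in\{1,2\}$, one has $\alpha\in E_s(X)$ if and only if $\sum_j\langle\alpha h_j\rangle^s<\infty$ \cite{BDM}.
\end{theorem}

\subsection{The Brjuno condition}

Let $E\subset\R$ be a subgroup of finite rank $r+1$. Choose rationally independent $x_0,\dots,x_r\in E$ and put
$$
\Omega(Q)=\min\{|k_0x_0+\dots+k_rx_r|: k\in\Z^{r+1},\ 0<|k|\le Q\}.
$$

\begin{definition}
For $s\in\{1,2\}$, the group $E$ satisfies condition $(B_s)$ if
$$
\sum_{n\ge0}2^{-sn}\log^+\frac1{\Omega(2^n)}<\infty .
$$
\end{definition}

Another choice of the $x_i$ gives a function $\Omega'$ with $\Omega'(Q)\ge\Omega(CQ)/C$. So the condition depends only on $E$, and it passes to non-zero subgroups. For $E=\Z+\alpha_1\Z+\dots+\alpha_r\Z$, condition $(B_1)$ is the usual Brjuno condition on $(\alpha_1,\dots,\alpha_r)$. When $r=1$, condition $(B_s)$ is equivalent to $\sum q_n^{-s}\log q_{n+1}<\infty$.

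We use the following form of Mahler's transference theorem (see \cite[Chapters V and VIII]{Cas}). The same duality is applied to small divisors in \cite{BF}.

\begin{theorem}\label{mahler}
Let $\mathcal N$ be a norm on $\R^n$ with $\mathcal N(x)\ge n\cdot n!$ for all non-zero $x\in\Z^n$. Then $\mathrm{Hom}(\Z^n,\Z)$ has a basis $b_1,\dots,b_n$ such that $|b_i(x)|\le\mathcal N(x)$ for all $i$ and all $x\in\R^n$.
\end{theorem}

\section{Orbit equivalence classes of linearly recurrent subshifts}

We begin with the necessary conditions. We then show how to turn a sequence of large matrices into a bounded diagram, and use this twice: first to realize dimension groups together with eigenvalues, and then to code toral translations.

\begin{lemma}\label{nec}
Let $X$ be the Vershik system of a bounded diagram, let $G$ be its dimension group, and let $s\in\{1,2\}$. Put
$$
F_s=\Big\{g\in G:\ \sum_j|g_j-\tau(g)h_j|^s<\infty\Big\}.
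$$
Then $G$ has finite rank, $F_s$ is a subgroup containing $u$, and $G/F_s$ is torsion-free. Moreover, $\tau$ maps $F_s$ isomorphically onto $E_s(X)$, and $E_s(X)$ satisfies $(B_s)$.
\end{lemma}

\begin{proof}
The first three claims are immediate from the definitions. If $g\in F_s$ and $\tau(g)=0$, then the integer vectors $g_j$ tend to $0$, so $g=0$. Theorem~\ref{known}(3) gives $\tau(F_s)\subset E_s(X)$.

Conversely, let $\alpha\in E_s(X)$ and let $g_j$ be an integer vector nearest to $\alpha h_j$. Since the $M_j$ are bounded, $g_{j+1}-M_jg_j\to0$. So this vector is eventually zero, and $(g_j)$ represents some $g\in G$. If $\mu_j(a)$ is the measure of a floor of the tower $a$ of level $j$, then
$$
\tau(g)-\alpha=\sum_a\mu_j(a)\big(g_j(a)-\alpha h_j(a)\big)\to0 .
$$
Hence $\tau(g)=\alpha$ and $g\in F_s$.

Now take $g^0,\dots,g^r\in F_s$ such that the numbers $x_i=\tau(g^i)$ form a maximal independent family in $E_s(X)$. Let these elements be represented from level $j_0$ on, and put $\varepsilon_j=\max_i|g^i_j-x_ih_j|$. Let $k\in\Z^{r+1}$ with $0<|k|\le Q$. The integer vector $\sum k_ig^i_j$ represents a non-zero element, so it is non-zero. Since $|h_j|\le C^{j+1}$, we get
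$$
1\le C^{j+1}\Big|\sum_i k_ix_i\Big|+(r+1)Q\varepsilon_j .
$$
Let $J(Q)$ be the number of $j\ge j_0$ with $(2r+2)Q\varepsilon_j>1$. Some $j\le j_0+J(Q)$ is not among them, so $\log^+(1/\Omega(Q))\le C(1+J(Q))$. Finally,
$$
\sum_n2^{-sn}J(2^n)=\sum_j\ \sum_{n:\,2^{-n}<(2r+2)\varepsilon_j}2^{-sn}\le2(2r+2)^s\sum_j\varepsilon_j^s<\infty .\qedhere
$$
\end{proof}

Fix an integer $m\ge1$ and put $D=2m+1$, $N=3D+1$, $\Lambda=8D$. Let $B=\beta^2$ and $K=\beta^3$, where $\beta$ is an even integer so large that
\begin{equation}\label{const}
K\ge(m+1)B,\qquad K/4\ge\Gamma+D(4\Gamma+\Lambda+1),
\end{equation}
with $\Gamma=\Lambda(D+1)B+N+1$. These constants depend only on $m$. We number rows and columns from $0$.

\begin{definition}
Let $\ell\ge1$. A square integer matrix $\Psi$ is an \emph{$\ell$-block} if
$$
K^\ell/2\le\Psi_{00}\le2K^\ell,\qquad|\Psi_{0j}|\le2K^\ell,\qquad|\Psi_{ij}|\le B^\ell\quad(i\ge1,\ j\ge0).
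$$
\end{definition}

We write a vector of $\R^{D+1}$ as $(c,y,w)$, with $c\in\R$, $y\in\R^{m+1}$ and $w\in\R^m$.

\begin{lemma}\label{digits}
Let $\Psi$ be an $\ell$-block of size $m+1$. There are $1$-blocks $\Phi_1,\dots,\Phi_\ell$ of size $D+1$ with the following property. If $z=(c,w)$ and $\Psi z=(c',w')$, then for every $y$ and $1\le t\le\ell$,
$$
\Phi_\ell\cdots\Phi_1(c,y,w)=(c',z,w'),\qquad|\Phi_t\cdots\Phi_1(c,y,w)|\le(m+1)|z|+|\Psi z| .
$$
\end{lemma}

\begin{proof}
Let $\rho$ be row $0$ of $\Psi$, and let $A$ consist of the other rows. Put $\rho_t=\lfloor K^{t-\ell}\rho\rfloor$ and $A_t=\lfloor B^{t-\ell}A\rfloor$. Define $\Phi_1(c,y,w)=(\rho_1z,z,A_1z)$ and
$$
\Phi_{t+1}(c,y,w)=\big(Kc+(\rho_{t+1}-K\rho_t)y,\ y,\ Bw+(A_{t+1}-BA_t)y\big).
$$
The entries of $\rho_{t+1}-K\rho_t$ lie in $[0,K)$, and those of $A_{t+1}-BA_t$ lie in $[0,B)$. It follows that every $\Phi_t$ is a $1$-block. By induction, $\Phi_t\cdots\Phi_1(c,y,w)=(\rho_tz,z,A_tz)$. Both claims follow, since rounding changes each entry by less than $1$.
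\end{proof}

Consider the $N$ linear forms
\begin{equation}\label{forms}
z_0,\qquad z_0+\nu z_i\quad(1\le i\le D,\ \nu\in\{1,\Lambda,-\Lambda\})
\end{equation}
on $\R^{D+1}$. Label them by $V=\{1,\dots,N\}$, and let $R$ be the matrix having them as rows. It has an integer left inverse $R'$, which recovers $z_0$ from the form $z_0$, and $z_i$ as $(z_0+z_i)-z_0$.

\begin{lemma}\label{positive}
For every $1$-block $\Phi$ of size $D+1$ there is an integer matrix $U$ such that $UR=\Phi$ and all entries of $RU$ exceed $N$.
\end{lemma}

\begin{proof}
Take rows $1,\dots,D$ of $U$ from $\Phi R'$. Their entries are at most $(D+1)B$ in absolute value. Row $0$ will consist of coefficients $\gamma_0$ and $\gamma_{i,\nu}$ of the forms (\ref{forms}). Choose $\gamma_{i,1}\in[\Gamma,\Gamma+\Lambda)$ congruent to $\Phi_{0i}$ modulo $\Lambda$, and put
$$
n_i=\frac{\Phi_{0i}-\gamma_{i,1}}\Lambda,\qquad\gamma_{i,\pm\Lambda}=\Gamma+\max(\pm n_i,0),\qquad\gamma_0=\Phi_{00}-\sum_{i,\nu}\gamma_{i,\nu}.
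$$
Then $\sum_\nu\nu\gamma_{i,\nu}=\Phi_{0i}$, so $UR=\Phi$. Since $|n_i|\le2K/\Lambda+\Gamma+1$, we have $\sum\gamma_{i,\nu}\le D(4\Gamma+\Lambda+1)+K/4$. Hence $\gamma_0\ge\Gamma$ by (\ref{const}). Every entry of $RU$ is therefore at least $\Gamma-\Lambda(D+1)B>N$.
\end{proof}

\begin{prop}\label{machine}
For $k\ge0$ let $\Psi_k$ be an $\ell_k$-block of size $m+1$, and let $j_{k+1}=j_k+\ell_k$. There are $N\times N$ matrices $M_j$, $j\ge j_0$, with entries greater than $N$ and taken from a finite set depending only on $m$, with the following property. To each sequence $(z_k)_{k\ge k_0}$ in $\R^{m+1}$ with $z_{k+1}=\Psi_kz_k$ there corresponds, linearly, a sequence $(f_j)_{j>j_{k_0}}$ in $\R^N$ with $f_{j+1}=M_jf_j$, such that:

(a) $|f_j|\le C(|z_k|+|z_{k+1}|)$ for $j_k<j\le j_{k+1}$, where $C$ depends only on $m$;

(b) if $z_{k+1}=(c,w)$, then $f_{j_{k+1}}=R(c,z_k,w)$;

(c) on integer sequences, the correspondence induces an isomorphism of $\varinjlim(\Z^{m+1},\Psi_k)$ onto $\varinjlim(\Z^N,M_j)$. It sends the class of $(1,0,\dots,0)$ at $k=0$ to the class of $(1,\dots,1)$ at $j=j_0$.
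\end{prop}

\begin{proof}
Apply Lemma~\ref{digits} to each $\Psi_k$, and list the resulting $1$-blocks in order as $\Phi_j$, $j\ge j_0$. There are finitely many $1$-blocks of size $D+1$, and we fix one matrix $U$ from Lemma~\ref{positive} for each. Put $M_j=RU_j$, so that $M_jR=R\Phi_j$. If $z_{k_0}=(c,w)$, start from the vector $(c,0,w)$ at level $j_{k_0}$, apply the $\Phi_j$, and let $f_j$ be the image under $R$ of the vector obtained at level $j$. Lemma~\ref{digits} gives (a) and (b), and (b) gives injectivity in (c). Any integer vector is sent by $M_j$ into $R\Z^{D+1}$, and after one more complete block it has the form (b). This gives surjectivity. Finally, $R(1,0,\dots,0)=(1,\dots,1)$.
\end{proof}

We give the diagram with these matrices the \emph{standard order}
$$
\zeta_j(a)=1^a\,2\,1^{M_j(a,1)-a}\,2^{M_j(a,2)-1}\,3^{M_j(a,3)}\cdots N^{M_j(a,N)} .
$$
It is then a bounded diagram.

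\begin{lemma}\label{uniform}
If the initial heights equal $1$, the Vershik system for the standard order is conjugate to a linearly recurrent subshift on $N$ letters, with a constant depending only on $m$.
\end{lemma}

\begin{proof}
Code a point by the sequence of vertices of the first level along its orbit. In a concatenation of words $\zeta_j(a)$, the two-letter word $N1$ occurs exactly at the junctions, and $a$ is the length of the initial run of $1$'s. So the code determines the floor containing the point at every level. The coding is therefore a conjugacy.

All heights at levels $j,j+1,j+2$ are within a factor $C=C(m)$ of each other. Given $n$, take the first level $j$ whose heights are all at least $n$. They are at most $Cn$. A word of length $n$ occurs in the code of two consecutive towers $ab$ of level $j$. Either $ab=N1$, or $ab$ occurs in some $\zeta_j(a')$. In both cases $ab$ occurs in $\zeta_j\zeta_{j+1}(e)$ for every letter $e$. Thus the word occurs in every tower of level $j+2$.
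\end{proof}

\begin{theorem}\label{main}
Let $(Y,S)$ be a minimal Cantor system with dimension group $G$ and unit $u$. Let $E$ be a subgroup of $\R$, and let $s\in\{1,2\}$. There is a linearly recurrent subshift $X$ strongly orbit equivalent to $(Y,S)$ with $E_s(X)=E$ if and only if the following hold:

(i) $(Y,S)$ is uniquely ergodic and $G$ has finite rank $d$;

(ii) there is a subgroup $F\subset G$ such that $u\in F$, the group $G/F$ is torsion-free, and $\tau$ maps $F$ isomorphically onto $E$;

(iii) $E$ satisfies $(B_s)$.

In this case $X$ can be chosen on $6d+10$ letters, with $E_2(X)=E$, and with a recurrence constant depending only on $d$.
\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{gps} and~\ref{known} and Lemma~\ref{nec}.

Assume (i)--(iii). Embed $G$ so that $\Z^d\subset G\subset\Q^d$, and extend $\tau$ to a linear form on $\R^d$. Let $W$ be the real span of $F$, let $r+1=\dim W$ be the rank of $E$, and put $W_0=W\cap\ker\tau$. By a \emph{lattice} we mean a finitely generated subgroup of $G$ containing $\Z^d$ and $u$. We write $\|b\|$ for the operator norm of a linear form $b$.

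\smallskip
\emph{Step 1: bases.} We claim that for each lattice $L$ and each $k\ge0$ there is a basis $a_1,\dots,a_d$ of $L$, with dual forms $b_1,\dots,b_d$, such that $a_1,\dots,a_{r+1}$ is a basis of $L\cap F$,
\begin{equation}\label{small}
|b_i(x)|\le2^{-k}|x|\qquad(x\in W_0,\ 1\le i\le d),
\end{equation}
and the numbers $H_L(k)=2+\max|a_i|+\max\|b_i\|$ satisfy
\begin{equation}\label{cost}
\sum_k2^{-sk}\log H_L(k)<\infty .
\end{equation}

The group $L/(L\cap F)$ is torsion-free, so $L\cap F$ has a complement in $L$. Let $a_{r+2},\dots,a_d$ be a fixed basis of this complement. Fix also a basis of $L\cap F$, and let $\Omega$ be the function associated with its image under $\tau$. For $H\ge1$ consider the norm
$$
\mathcal N(x)=H|\tau(x)|+2^{-k}|x-\tau(x)u|
$$
on $W$, and put $c_r=(r+1)(r+1)!$. If $x\in L\cap F$ is non-zero and $\mathcal N(x)<c_r$, then its coordinates are at most $C2^k$, so $|\tau(x)|\ge\Omega(C2^k)$. For $H=\max(1,c_r/\Omega(C2^k))$ there is thus no such $x$. Theorem~\ref{mahler} gives a basis $b_1,\dots,b_{r+1}$ of $\mathrm{Hom}(L\cap F,\Z)$ with $|b_i|\le\mathcal N$ on $W$. Extend these forms by zero on the complement. The other dual forms vanish on $W$, so (\ref{small}) holds. In the fixed basis, $b_1,\dots,b_{r+1}$ form a unimodular matrix with entries $O(H)$, and its inverse has entries $O(H^r)$. Hence (\ref{cost}) follows from $(B_s)$.

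\smallskip
\emph{Step 2: blocks.} Put $m=d+1$. We shall choose lattices $L_0\subset L_1\subset\cdots$, elements $e_k\in G$ and lengths $\ell_k$. Put $t_0=1$ and $t_{k+1}=K^{\ell_k}t_k$. Let
$$
Z_k=L_k\oplus\Z\delta'\oplus\Z\delta,
$$
where $\delta',\delta$ are formal generators. Extend $\tau$ to $\tau_k\colon Z_k\to\R$ by $\tau_k(\delta')=\tau(e_k)$ and $\tau_k(\delta)=1/t_k$. Take the basis $a_1,\dots,a_d$ of Step 1 for $(L_k,k)$, and put $a_m=\delta'$. Let $b_1,\dots,b_m$ be the dual forms, extended by zero on $\delta$. We identify $Z_k$ with $\Z^{m+1}$ by means of the basis
$$
\delta,\qquad\tilde a_i=a_i-\lfloor t_k\tau_k(a_i)\rfloor\delta\quad(1\le i\le m).
$$
The coordinates of $z\in Z_k$ are then $c(z),b_1(z),\dots,b_m(z)$, where
\begin{equation}\label{centre}
c(z)=t_k\tau_k(z)-\sum_i\theta_ib_i(z),\qquad\theta_i=t_k\tau_k(\tilde a_i)\in[0,1).
\end{equation}

The map $\Psi_k\colon Z_k\to Z_{k+1}$ is the inclusion on $L_k$. On the formal generators it is of one of two types.

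In an \emph{ordinary} step, $L_{k+1}=L_k$, $e_{k+1}=e_k$, $\Psi_k\delta'=\delta'$ and $\Psi_k\delta=K^{\ell_k}\delta$. Here $\ell_k$ is the least integer greater than $k$ with
$$
B^{\ell_k}\ge H_{L_k}(k)\,H_{L_k}(k+1).
$$

In a \emph{special} step, $L_{k+1}$ contains $e_k$, and $\Psi_k\delta'=e_k$, $\Psi_k\delta=\delta'$. Here $\ell_k$ is the least integer greater than $k$ with
$$
B^{\ell_k}\ge H_{L_{k+1}}(k+1)\,\big(H_{L_k}(k)+|e_k|\big)\,(1+\|\tau\|)\,t_k .
$$
After $\ell_k$ is fixed, we use the density of $\tau(G)$ to choose $e_{k+1}$ with
\begin{equation}\label{choice}
0\le t_{k+1}\tau(e_{k+1})-K^{\ell_k}<1 .
\end{equation}

We check that $\Psi_k$ is an $\ell_k$-block. Write $\ell=\ell_k$. Its column $0$ is $(K^\ell,0,\dots,0)$ in an ordinary step and $(K^\ell,0,\dots,0,1)$ in a special step. By the choice of $\ell$, the $b$-coordinates of $\Psi_k\tilde a_i$ are at most $B^\ell$ in absolute value. In a special step the last of them is $-\lfloor t_k\tau_k(a_i)\rfloor$. The number $t_{k+1}\tau_{k+1}(\Psi_k\tilde a_i)$ equals $K^\ell\theta_i$ in an ordinary step. In a special step it differs from $K^\ell\theta_i$ by at most $B^\ell$, by (\ref{choice}). So (\ref{centre}) and (\ref{const}) give $|c(\Psi_k\tilde a_i)|\le K^\ell+(m+1)B^\ell\le2K^\ell$.

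\smallskip
\emph{Step 3: the special steps.} Enumerate $G=\{g^1,g^2,\dots\}$. Start with any lattice $L_0$ and $e_0=0$. Let the step $k_0=0$ be special, with $L_1=L_0$ and $e_1=u$, as (\ref{choice}) allows.

Suppose that the special step $k_{p-1}$ has produced the lattice $L$ and the element $e$. The next special step will pass to the lattice $L'$ generated by $L$, $e$ and $g^p$. Write $\ell_k^L$ for the length of an ordinary step at $k$ with lattice $L$. By (\ref{cost}), $\sum2^{-sk}\ell^L_k<\infty$, and likewise for $L'$. If we take ordinary steps up to time $k$, then
$$
\log t_k=O\Big(1+\sum_{i<k}\ell_i^L\Big)=o(2^{sk}).
$$
A special step at time $k$ would therefore have length $o(2^{sk})$. So we can place the next special step at a time $k_p>k_{p-1}$ for which
$$
2^{-sk_p}\ell_{k_p}+\sum_{k>k_p}2^{-sk}\ell_k^{L'}<2^{-p}.
$$
This completes the construction. We have $\bigcup L_k=G$ and
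\begin{equation}\label{total}
\sum_k2^{-sk}\ell_k<\infty .
\end{equation}

\emph{Step 4: the dimension group.} Apply Proposition~\ref{machine} with $j_0=0$, initial heights $1$ and the standard order. Lemma~\ref{uniform} gives a linearly recurrent subshift $X$ on $N=6d+10$ letters, with a constant depending only on $d$.

After two special steps, all of $Z_k$ has been mapped into one of the lattices. Hence $\varinjlim(Z_k,\Psi_k)=G$. The element $\delta\in Z_0$ is mapped to $\delta'$, and then to $u$. By Proposition~\ref{machine}(c), the dimension group of $X$ is $G$ as a group, and its unit is $u$.

For $g\in G$ and large $k$, let $z_k(g)$ be the coordinate vector of $g$ in $Z_k$. Its $b$-coordinates are at most $H_{L_k}(k)|g|\le B^{\ell_{k-1}}|g|=o(t_k)$. By (\ref{centre}), $z_k(g)/t_k\to(\tau(g),0,\dots,0)$, and hence $z_{k-1}(g)/t_k\to0$. Proposition~\ref{machine}(b) now gives $g_{j_k}/t_k\to\tau(g)(1,\dots,1)$. So every $g$ with $\tau(g)>0$ is positive for $X$. Applying this to the elements $ng-n'u$, with $n,n'\in\Z$, shows that the invariant measure of $X$ induces $\tau$. The two orders on $G$ thus coincide, and $X$ is strongly orbit equivalent to $(Y,S)$.

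\smallskip
\emph{Step 5: the eigenvalues.} For $g\in G$ put $\bar z_k=z_k(g)-\tau(g)z_k(u)$. Under Proposition~\ref{machine} this sequence corresponds to $g_j-\tau(g)h_j$.

If $g\in F$, then $g-\tau(g)u\in W_0$, so $|\bar z_k|\le C2^{-k}$ by (\ref{small}) and (\ref{centre}). Proposition~\ref{machine}(a) and (\ref{total}) show that $g\in F_s$.

If $g\notin F$, then for each large $k$ there is an $i$ with $r+1<i\le d$ and $b_i(g)\ne0$. Since $b_i(u)=0$, we get $|\bar z_k|\ge1$. By Proposition~\ref{machine}(b), the vectors $g_j-\tau(g)h_j$ do not tend to $0$, so $g\notin F_2$.

Thus $F_s=F_2=F$, and Lemma~\ref{nec} gives $E_s(X)=E_2(X)=E$.
\end{proof}

\begin{corol}\label{classes}
A minimal Cantor system is strongly orbit equivalent to a linearly recurrent subshift if and only if it is uniquely ergodic and its dimension group has finite rank. It is orbit equivalent to one if and only if it is uniquely ergodic and the measures of clopen sets span a finite-dimensional space over $\Q$.
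\end{corol}

\begin{proof}
For the first claim take $F=G\cap\Q u$, since a group of rank one satisfies $(B_1)$. For the second, apply the first claim to a system with dimension group $\tau(G)$ and use Theorem~\ref{gps}.
\end{proof}

\begin{corol}\label{brjuno}
Let $s\in\{1,2\}$. A subgroup $E\subset\R$ equals $E_s(X)$ for some linearly recurrent subshift $X$ if and only if it contains $1$, has finite rank and satisfies $(B_s)$. In particular, a minimal translation of $\T^r$ by $\alpha$ is a topological factor of a linearly recurrent subshift if and only if $\alpha$ satisfies the Brjuno condition. It is a measurable factor of one if and only if $\Z+\sum\alpha_i\Z$ satisfies $(B_2)$.
\end{corol}

\begin{proof}
Necessity is Lemma~\ref{nec}. For sufficiency, apply Theorem~\ref{main} with $F=E$, taking $G=E$ if $E$ is dense and $G=E+\sqrt2\,\Z$ if $E$ is cyclic. The translation is a topological (measurable) factor of $X$ exactly when all $\alpha_i$ lie in $E_1(X)$ (in $E_2(X)$).
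\end{proof}

We turn to the second construction, in which the factor map onto the torus is almost everywhere one-to-one. Let $r\ge1$ and $m=r+1$, with $K$ as in (\ref{const}). Let $1,\alpha_1,\dots,\alpha_r$ be rationally independent, and put $\omega=(1,\alpha)\in\R^m$. For $x=(q,p)\in\R\times\R^r$ define
$$
h(x)=q,\qquad v(x)=q\alpha-p,\qquad\|x\|_t=\max\big(K^{-t}|h(x)|,\ K^{t/r}|v(x)|\big).
$$
Let $\kappa(t)$ be the least number $\kappa\ge0$ for which $\Z^m$ has a basis $b_1,\dots,b_m$ such that $\|b_i\|_t\le K^\kappa$, and the coordinates of every $x\in\R^m$ in this basis are at most $K^\kappa\|x\|_t$ in absolute value. Note that $\|x\|_t\ge K^{-\kappa(t)}$ for all non-zero $x\in\Z^m$.

\begin{definition}
The vector $\alpha$ is \emph{tempered} if for each $\eta>0$ there are a constant $C_0$ and an infinite set $\mathcal T$ of positive integers such that $\kappa(t)\le C_0+\eta\dist(t,\mathcal T)$ for all integers $t\ge0$.
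\end{definition}

\begin{lemma}\label{ae}
Lebesgue almost every $\alpha\in\R^r$ is tempered.
\end{lemma}

\begin{proof}
Define $\kappa(\Delta)$ in the same way for a unimodular lattice $\Delta\subset\R\times\R^r$ and the maximum norm. Then $\kappa(t)=\kappa(g^t\Delta_\alpha)$, where
$$
g=\mathrm{diag}(K^{-1},K^{1/r},\dots,K^{1/r}),\qquad\Delta_\alpha=\begin{pmatrix}1&0\\ \alpha&I\end{pmatrix}\Z^m .
$$
If $\epsilon$ is the length of a shortest non-zero vector of $\Delta$, then $K^{\kappa(\Delta)}\le C\epsilon^{-C}$ by Minkowski's second theorem and Cramer's rule. By Siegel's mean value formula, the lattices with a non-zero vector shorter than $\epsilon$ have Haar measure $O(\epsilon^m)$. Fix $\eta>0$. By the Borel--Cantelli lemma,
$$
M(\Delta)=\sup_{t\in\Z}\big(\kappa(g^t\Delta)-\eta|t|\big)
$$
is finite almost everywhere. By Poincar\'e recurrence, $\liminf_{t\to\infty}M(g^t\Delta)<\infty$ almost everywhere. So for almost every $\Delta$, the function $t\mapsto\kappa(g^t\Delta)$ satisfies the required inequality for some $C_0$ and $\mathcal T$.

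This property is unchanged if $\Delta$ is replaced by $P\Delta$, where $P\in SL_m(\R)$ is block upper triangular, because $g^tPg^{-t}$ is bounded for $t\ge0$. The products of such $P$ with the matrices defining $\Delta_\alpha$ parametrize an open subset of $SL_m(\R)$. Fubini's theorem completes the proof.
\end{proof}

\begin{theorem}\label{coding}
Let $\alpha\in\R^r$ be tempered. There is a linearly recurrent subshift $X$ with a continuous factor map $\pi$ onto the translation of $\T^r$ by $\alpha$, such that almost every point of $\T^r$ has exactly one preimage. The dimension group of $X$ is $\Z+\alpha_1\Z+\dots+\alpha_r\Z$, with the usual order and unit $1$. In particular, almost every translation of $\T^r$ is measurably isomorphic to a linearly recurrent subshift.
\end{theorem}

\begin{proof}
\emph{Step 1: a bounded diagram.} Put $\gamma=1/(40r)$ and $\eta=\gamma/400$, and take the corresponding $C_0$ and $\mathcal T$. Let $C_1\ge200C_0$ be large in terms of $m$. Starting from a large $j_0$, define
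$$
n_k=\lceil C_1+\gamma\dist(j_k,\mathcal T)\rceil,\qquad\ell_k=2n_k,\qquad j_{k+1}=j_k+\ell_k,\qquad t_k=j_k-n_k .
$$
Then $t_k\ge0$, $|n_{k+1}-n_k|\le2\gamma n_k+1$ and $\dist(t_k,\mathcal T)\le2n_k/\gamma$. Hence
\begin{equation}\label{sched}
|n_{k+1}-n_k|\le n_k/10,\qquad\kappa(t_k)\le n_k/100 .
\end{equation}
Let $b_1,\dots,b_m$ be a basis realizing $\kappa(t_k)$. Choose $\theta_i\in[0,1)$ so that $c=K^{j_k}\omega-\sum\theta_ib_i$ belongs to $\Z^m$. Let $z_k=(c,b_1,\dots,b_m)$, a column of $m+1$ lattice vectors.

We claim that $z_{k+1}=\Psi_kz_k$ for some $\ell_k$-block $\Psi_k$. We drop the index $k$, and use primes for $k+1$. For $x\in\Z^m$ put $y_0=\lfloor K^{-j}h(x)\rfloor$ and $\hat x=x-y_0K^j\omega$. Then $0\le h(\hat x)<K^j$, $v(\hat x)=v(x)$ and $x=y_0c+\hat x+y_0\sum\theta_ib_i$. Hence $x=y_0c+\sum y_ib_i$, with integers $y_i$ satisfying
$$
|y_i|\le|y_0|+K^{\kappa(t)}\max\big(K^n,\ K^{t/r}|v(x)|\big).
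$$
By (\ref{sched}), $t<t'$ and $t'+\kappa(t')-j\le1.2n$. If $x$ is an entry of $z_{k+1}$, then $K^{t/r}|v(x)|\le mK^{\kappa(t')}\le K^n$, so $|y_i|\le|y_0|+K^{1.01n}$. For $x=b'_i$ we have $|y_0|\le K^{1.2n}+1$. For $x=c'$ we have $|y_0-K^{2n}|\le mK^{1.2n}+1$. Since $K^\ell=K^{2n}$, $B^\ell=K^{4n/3}$ and $n\ge C_1$ is large, the claim follows.

Apply Proposition~\ref{machine} to each of the $m$ coordinates. We obtain matrices $M_j$ and vectors $x_j(a)\in\Z^m$, $a\in V$, with $x_{j+1}(a)=\sum_bM_j(a,b)x_j(b)$. By (a), (b) and (\ref{sched}),
\begin{equation}\label{drift}
|v(x_j(a))|\le CK^{2n_k-j_k/r}\quad(j_k<j\le j_{k+1}),
\end{equation}
and $K^{j_k}/2\le h(x_{j_k}(a))\le2K^{j_k}$ for $k\ge1$. We start the diagram at level $j_1$, with heights $h(x_{j_1}(a))$ and the standard order. Its heights at level $j$ are the numbers $h(x_j(a))$.

\smallskip
\emph{Step 2: good levels.} Call $k$ \emph{good} if $n_k\le2C_1$. The last $j_k$ not exceeding a large element of $\mathcal T$ satisfies $n_k\le C_1+1+2\gamma n_k$, so there are infinitely many good $k$. For good $k$ and $i\ge k$ we have
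\begin{equation}\label{slow}
n_i\le2C_1+1+\gamma(j_i-j_k).
\end{equation}

Let $k$ be good and $j=j_k$. Let $A_k\colon\R^m\to\R\times\R^r$ send the coordinates of $x$ in the basis $b_1,\dots,b_m$ to $(K^{-j}h(x),K^{j/r}v(x))$. Since $n_k$ and $n_{k-1}$ are bounded, so are $A_k$, $A_k^{-1}$ and the coordinates of the vectors $x_j(a)$. Pass to an infinite set of good $k$ along which $A_k$ tends to an invertible map $A$, and the coordinate vectors $\xi_a\in\Z^m$ of the $x_j(a)$ are constant. Put $w=A^{-1}(1,0)$. This is the limit of the coordinate vectors of $K^j\omega$.

The vector $w$ is not proportional to a non-zero integer vector. Indeed, suppose that $Ay=(q,0)$ with $y\in\Z^m\setminus\{0\}$, and let $x$ have coordinates $y$ at the step $k$. For fixed $t\ge0$, we have $\|x\|_{j+t}\to K^{-t}|q|$ as $k\to\infty$. But $\|x\|_{j+t}\ge K^{-\kappa(j+t)}\ge K^{-C-\eta t}$, since $\dist(j,\mathcal T)$ is bounded for good $k$. This is impossible for large $t$.

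By Proposition~\ref{machine}(b), the vectors $x_j(a)$ include $c$, $c+b_i$ and $c\pm\Lambda b_i$. So the map $\xi\colon\Z^V\to\Z^m$, $f\mapsto\sum f_a\xi_a$, is onto. Since $K^j\omega=c+\sum\theta_ib_i$ and $\Lambda>m$, the vector $w$ lies in the interior of the convex hull of the $\xi_a$. Hence $w=\xi(f)$ for some strictly positive real vector $f$.

Take an integer right inverse $\chi_0$ of $\xi$ and a basis $(y^i)$ of $\ker\xi$. For any integer linear forms $\varphi_i$, the map $\chi=\chi_0+\sum y^i\varphi_i$ is again a right inverse. The possible values $\varphi_i(w)$ are dense in $\R$, by the preceding observation on $w$. So we can make $\chi(w)$ close to $f$. Fix an integer right inverse $\chi$ for which $\chi(w)$ is strictly positive.

At the step $k$ we apply $\chi$ to lattice vectors through their coordinates. Thus $x=\sum_a\chi(x)_ax_j(a)$ for $x\in\Z^m$. We claim that there is $\rho\in(0,1)$ such that, for all large $k$ in our set and $\varepsilon_k=\rho K^{-j_k/r}$,
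\begin{equation}\label{tube}
x\in\Z^m\setminus\{0\},\ \ h(x)\ge0,\ \ |v(x)|<2\varepsilon_k\quad\Longrightarrow\quad\chi(x)_a\ge1\ \text{ for all }a .
\end{equation}
Indeed, $A\Z^m$ meets $\R\times\{0\}$ only at $0$. So, given $Q$, for small $\rho$ and large $k$ every such $x$ has $K^{-j}h(x)>Q$. Moreover,
$$
\chi(x)=K^{-j}h(x)\,\chi\big(A_k^{-1}(1,0)\big)+O(1),
$$
and $A_k^{-1}(1,0)\to w$. A large $Q$ gives (\ref{tube}). In particular, distinct points of the tube $\mathcal U_k=\{x\in\Z^m:|v(x)|<\varepsilon_k\}$ have distinct values of $h$.

\smallskip
\emph{Step 3: a new order at good levels.} Let $\delta_j$ be the maximum of $|v(x_j(a_1)+\dots+x_j(a_i))|$ over all prefixes $a_1\cdots a_i$ of the words $\zeta_j(a)$. By (\ref{drift}) and (\ref{slow}), there is an integer $l$ such that, for every good $k$ and $j'=j_{k+l}$,
$$
\sum_{i\ge j'}\delta_i<\varepsilon_k/4,\qquad x_{j'}(a)\in\mathcal U_k\quad(a\in V).
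$$
For $k$ in our set, we delete the levels strictly between $j=j_k$ and $j'$, and define a new morphism from level $j'$ to level $j$. Given $a$, list the points of $\mathcal U_k$ with $0\le h\le h(x_{j'}(a))$ in increasing order of $h$:
$$
0=p_0,\ p_1,\ \dots,\ p_J=x_{j'}(a).
$$
Let $W_i$ be the word $1\cdots1\,2\cdots2\cdots N\cdots N$ whose letter counts are $\chi(p_{i+1}-p_i)$. These counts are positive by (\ref{tube}). Put $\zeta_j(a)=W_0\cdots W_{J-1}$.

This word begins with $1$ and ends with $N$. Its letter counts are $\chi(x_{j'}(a))$, so the vectors $x_{j'}(a)$ and the heights are unchanged. The counts are bounded independently of $k$, because $j'-j$ is bounded. Hence the new value of $\delta_j$ is at most $CK^{-j/r}$.

We make this change for infinitely many $k$, which we call \emph{selected}. We take them so sparse that the intervals $[j_k,j_{k+l}]$ are disjoint, and that the new values of $\delta$ at all later selected levels add up to less than $\varepsilon_k/4$. The result is a bounded diagram in which
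\begin{equation}\label{tail}
\sum_{i\ge j_{k+l}}\delta_i<\varepsilon_k/2\qquad\text{for every selected }k .
\end{equation}
Let $(X,T)$ be its Vershik system.

\smallskip
\emph{Step 4: the factor map.} Let $q_j(x)$ be the number of the floor containing $x\in X$ at level $j$. On passing from level $j$ to the next level, $q_j(x)\alpha$ changes modulo $\Z^r$ by at most $\delta_j$. So $\pi(x)=\lim q_j(x)\alpha$ exists in $\T^r$ and is continuous. We have $\pi(Tx)=\pi(x)+\alpha$ outside the maximal path, and hence everywhere. The map $\pi$ is onto, since the translation is minimal. As $X$ has an irrational eigenvalue, it is not an odometer. By Theorem~\ref{known}(2), it is conjugate to a linearly recurrent subshift.

Let $k$ be selected, $j=j_k$ and $j'=j_{k+l}$. Let $O\subset\T^r$ be the open ball of radius $\varepsilon_k/2$ about $0$, and suppose that $\pi(x)\in O$. By (\ref{tail}), $\langle q_{j'}(x)\alpha\rangle<\varepsilon_k$. So $q_{j'}(x)=h(p_i)$ for one of the points $p_i$, $i<J$, attached to the tower of level $j'$ containing $x$. This floor is the place where $W_i$ begins, and $W_i$ begins with $1$. Thus $x$ lies in the base of the tower $1$ of level $j$.

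It follows that, for $0\le q<h_j(1)$, the set $\pi^{-1}(O+q\alpha)$ lies in the floor $q$ of that tower. The balls $O+q\alpha$ are therefore disjoint, and their union $O_k$ has measure $h_j(1)\varepsilon_k^r\ge\rho^r/2$. The points that belong to infinitely many $O_k$ form a set of measure at least $\rho^r/2$. The fibre over such a point lies in a single floor at infinitely many levels, so it is a singleton. The set of points with singleton fibre is invariant under the translation, and so it has full measure by ergodicity.

Finally, an integer linear form $\varphi$ on $\Z^m$ defines the element of the dimension group represented by the vectors $(\varphi(x_j(a)))_a$. Its image under $\tau$ is $\varphi(\omega)$, because $\varphi(x_j(a))-\varphi(\omega)h_j(a)\to0$. Every element arises in this way. Indeed, the incidence matrix at a selected level sends $f\in\Z^V$ to $(\varphi(x_{j'}(a)))_a$, where $\varphi(x)=\sum_bf_b\chi(x)_b$. The map $\varphi\mapsto\varphi(\omega)$ is injective, so $\tau$ is an isomorphism onto $\Z+\sum\alpha_i\Z$. The last assertion of the theorem follows from Lemma~\ref{ae}.
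\end{proof}

\begin{example}
The Sturmian subshift of slope $\alpha=[0;a_1,a_2,\dots]$ has dimension group $G=\Z+\alpha\Z$. The subgroups allowed in Theorem~\ref{main}(ii) are $\Z$ and $G$. So its strong orbit equivalence class always contains a weakly mixing linearly recurrent subshift. It contains one with $\alpha\in E_1$ exactly when $\alpha$ is a Brjuno number, and for almost every $\alpha$ it contains one with pure discrete spectrum.

If $a_{n+1}=2^{q_n}$, then $(B_2)$ holds and $(B_1)$ fails. In this case $e^{2\pi i\alpha}$ is an eigenvalue of some linearly recurrent subshift, but it is a continuous eigenvalue of none. If $a_{n+1}=2^{q_n^2}$, it is an eigenvalue of none.
\end{example}

\begin{example}
Taking $G=F=\Q$ in Theorem~\ref{main} gives a linearly recurrent subshift that has every odometer as a factor. So finitely many incidence matrices can produce infinitely many prime periods.
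\end{example}

\begin{example}
Let $\sigma$ be a primitive aperiodic substitution with Perron--Frobenius eigenvalue $\lambda$ and dimension group $G$. The group $\tau(G)$ spans $\Q(\lambda)$ (see \cite{BK}). By Liouville's inequality, its non-zero subgroups all satisfy $(B_1)$. Hence every $F$ that contains $u$, has torsion-free quotient and meets $\ker\tau$ trivially is realized in the strong orbit equivalence class of $X_\sigma$.

Suppose that $\deg\lambda\ge3$. The groups $F=G\cap(\Q u+\Q g)$, with $\tau(g)$ irrational, then give infinitely many different eigenvalue groups. So the class contains infinitely many linearly recurrent subshifts that are pairwise non-isomorphic even as measure-preserving systems. They are not substitution systems in general, but unlike the families of \cite{BK} they share one alphabet and one linear bound on the complexity.
\end{example}

\end{document}
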